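\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\nup}{\nu_{\mathfrak{p}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\area}{area}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

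\begin{document}

\title{Isogenous discriminant ideal twins of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-isomorphic elliptic curves over a number field $K$ are discriminant ideal twins if their conductors and minimal discriminant ideals agree. Isogenous twins have been classified over number fields for the degrees $3,5,7,9,13$ and $25$. We classify them, up to quadratic twist, in every degree. An isogenous pair has a twist consisting of twins if and only if the two $j$-invariants have the same denominator and the ratio of the discriminants generates the twelfth power of an ideal. No twist is needed when the degree is odd or $2$ is unramified in $K$. Consequently, a degree $N$ contributes infinitely many pairs of $j$-invariants exactly when $N-1$ divides $24$ and $K$ has infinitely many units. Counting all degrees together, the number of pairs is finite exactly when $K$ is $\Q$ or imaginary quadratic. Over $\Q$ it is $18$.
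\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field and let $E_1\to E_2$ be an $N$-isogeny of elliptic curves over $K$, that is, a $K$-rational isogeny with cyclic kernel of order $N$. The two curves have the same conductor. If they are not $K$-isomorphic and their minimal discriminant ideals also agree, they are called \emph{discriminant ideal twins}. They are \emph{discriminant twins} if the local minimal discriminants can be chosen equal as elements (Definition~\ref{def:twins}). This paper determines, up to twist, when this happens, with no restriction on $N$ or $K$.

Deines \cite{Deines} found all semistable isogenous twins over $\Q$. Over number fields, the first classification is the following. Here $t$ is the usual parameter on $X_0(p)$; see Section~\ref{sec:families}.

\begin{theorem}[Barrios, Brucal-Hallare, Deines, Harris, Roy {\cite[Theorem 1.3]{BBDHR}}]\label{thm:old}
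Let $p\in\{3,5,7,13\}$. Two $p$-isogenous elliptic curves over $K$ with distinct $j$-invariants and parameter $t$ are discriminant ideal twins exactly when every prime $\fp$ of $K$ satisfies $\nup(t)=12k/(p-1)$ for an integer $k$ with $0\le k\le\nup(p)$.
\end{theorem}

Deines, Hamakiotes, Iorga, Namoijam, Roy and Watson \cite{DHINRW} proved the analogue for $N=9$ and $25$. Both papers use explicit parameterizations, so they require $X_0(N)$ to have genus $0$. Both equivalences also require $N$ to be odd: for $p=2$, the condition is shown in \cite{BBDHR} to be necessary but not sufficient. Our main result covers all degrees. We write $E^d$ for the quadratic twist of $E$ by $d$.

\begin{theorem}\label{thm:main}
Let $E_1$ and $E_2$ be $N$-isogenous elliptic curves over a number field $K$ that are not $K$-isomorphic. Let $\Delta_1,\Delta_2$ be the discriminants of any Weierstrass equations for them over $K$. Consider the conditions
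\begin{enumerate}
\item[(i)] $j(E_1)$ and $j(E_2)$ have the same denominator ideal;
\item[(ii)] $\nup(\Delta_1/\Delta_2)\equiv0\pmod{12}$ for every prime $\fp$ of $K$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] There is a $d\in K^\times$ for which $E_1^d$ and $E_2^d$ are discriminant ideal twins if and only if {\rm(i)} and {\rm(ii)} hold.
\item[(b)] If $N$ is odd or $2$ is unramified in $K$, then $E_1$ and $E_2$ themselves are discriminant ideal twins if and only if {\rm(i)} and {\rm(ii)} hold.
\item[(c)] If $E_1$ and $E_2$ are discriminant ideal twins, then they are discriminant twins if and only if $\Delta_1/\Delta_2\in(K^\times)^{12}$.
\end{enumerate}
\end{theorem}

In particular, the condition of Theorem~\ref{thm:old} is sufficient for $p=2$ once the twist is chosen correctly (Corollary~\ref{cor:t}). The admissible twists are described in Remark~\ref{rem:twists}. Part (b) fails already for ramification index $2$.

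\begin{example}\label{ex:intro}
Over $K=\Q(\sqrt2)$, the curves
\[
E_1:y^2=x^3+x^2+x,\qquad E_2:y^2=x^3-14x^2+x
\]
are $4$-isogenous, by way of $y^2=x(x+3)(x+4)$. Their $j$-invariants are $2^{11}/3$ and $4\cdot193^3/3$, and $\Delta_2/\Delta_1=-(\sqrt2)^{12}$. So (i) and (ii) hold for every twist of the pair. After twisting by $\sqrt2$, the discriminants have valuations $14$ and $26$ at $\fp=(\sqrt2)$, and the second equation has $\nup(c_4)=10$. That equation is minimal at $\fp$, since an integral equation has $\nup(c_4)\le4$ if $\nup(a_1)\le1$ and $\nup(c_4)\ge8$ otherwise. Hence the twisted curves are not twins.
\end{example}

The main step is Theorem~\ref{thm:2adic}, a statement about arbitrary finite extensions of $\Q_2$. We show that the twists of a curve having an integral equation of given discriminant valuation form one coset in the unit filtration of the group of square classes. We then compare the chains of cosets attached to two isogenous curves.

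As in \cite{BBDHR}, we count twins up to twist by their $j$-invariants. Let $\cJ_N(K)$ be the set of pairs $\{j(E_1),j(E_2)\}$ arising from $N$-isogenous discriminant ideal twins over $K$. Put $\cJ(K)=\bigcup_{N\ge2}\cJ_N(K)$ and
\[
\cN=\{N\ge2: N-1\text{ divides }24\}=\{2,3,4,5,7,9,13,25\}.
\]
For $N\in\{3,5,7,13\}$, part (a) of the next theorem is in \cite{BBDHR}.

\begin{theorem}\label{thm:finite}
Let $K$ be a number field.
\begin{enumerate}
\item[(a)] $\cJ_N(K)$ is infinite if and only if $N\in\cN$ and $\OK^\times$ is infinite.
\item[(b)] If $K$ is imaginary quadratic, or contains the Hilbert class field of no imaginary quadratic field, then $\bigcup_{N\notin\cN}\cJ_N(K)$ is finite.
\item[(c)] $\cJ(K)$ is finite if and only if $K$ is $\Q$ or imaginary quadratic.
\end{enumerate}
\end{theorem}

The theorem is unconditional. Part (b) applies to every field with a real place and to every field of degree at most $3$. We do not prove it for fields of larger degree that contain such a Hilbert class field. For those fields we obtain finiteness only one degree at a time.

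\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects local facts and introduces a modular unit that replaces the parameter $t$. Section~\ref{sec:two} treats primes above $2$. Section~\ref{sec:general} proves Theorems~\ref{thm:main} and~\ref{thm:finite}(a), and Section~\ref{sec:large} proves the rest of Theorem~\ref{thm:finite}. Section~\ref{sec:Q} lists all isogenous twins over $\Q$.

\section{Preliminaries}\label{sec:prelim}

We use the standard quantities $a_i,b_i,c_4,\Delta$ of a Weierstrass equation, and write $j_i=j(E_i)$. An $N$-isogeny $E_1\to E_2$ induces an $N$-isogeny $E_1^d\to E_2^d$. Twisting multiplies discriminants by $d^6$, up to twelfth powers. Thus (i), (ii) and the class of $\Delta_1/\Delta_2$ modulo twelfth powers are unchanged by twisting both curves. So is the property of being non-isomorphic.

\subsection{Minimal discriminants and local data}
Let $F$ be a finite extension of $\Q_\ell$ with normalized valuation $\nu$. For an elliptic curve $E/F$, let $\delta(E)$ be the valuation of the minimal discriminant, $f(E)$ the conductor exponent, and $m(E)$ the number of geometric components of the special fiber of the minimal regular model. Ogg's formula \cite[IV.11.1]{ATAEC} states that $\delta=f+m-1$. In particular $f\le\delta$, and isogenous curves satisfy
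\begin{equation}\label{eq:ogg}
\delta(E_1)-\delta(E_2)=m(E_1)-m(E_2).
\end{equation}

We need the following consequences of Tate's algorithm \cite[IV.9]{ATAEC}. If $E$ has potentially good reduction and $m(E)\ge13$, then $\ell=2$ and $E$ has type ${\rm I}_n^*$ with $n\ge8$. It then has a minimal equation with
\begin{equation}\label{eq:Instar}
\nu(a_1)\ge1,\quad\nu(a_2)=1,\quad\nu(a_3)\ge6,\quad\nu(a_4)\ge6,\quad\nu(a_6)\ge11.
\end{equation}
For $\ell=2$, an equation matching a row of the next table is minimal and has the type shown.
\begin{equation}\label{eq:tate}
\begin{array}{ccccc|cc}
\nu(a_1)&\nu(a_2)&\nu(a_3)&\nu(a_4)&\nu(a_6)&\text{type}&m\\\hline
\ge1&\ge1&\ge1&\ge1&1&{\rm II}&1\\
\ge1&\ge2&\ge2&\ge3&3&{\rm I}_0^*&5\\
\ge1&\ge2&\ge3&\ge4&5&{\rm II}^*&9
\end{array}
\end{equation}

\subsection{Discriminant twins}
\begin{definition}[\cite{BBDHR}]\label{def:twins}
Two elliptic curves over $K$ that are not $K$-isomorphic are \emph{discriminant ideal twins} if they have equal conductors and equal minimal discriminant ideals. They are \emph{discriminant twins} if, moreover, for every prime $\fp$ they have $\fp$-minimal equations over $\OK$ with the same discriminant.
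\end{definition}

\subsection{Reduction types of isogenous elliptic curves}
The next result is stated in \cite[Table 1]{DD} for prime degree. The general case follows by factoring the isogeny.

\begin{theorem}[Dokchitser--Dokchitser]\label{thm:DD}
Let $E_1,E_2$ be $N$-isogenous over a finite extension of $\Q_\ell$.
\begin{enumerate}
\item[(a)] If the reduction is potentially multiplicative, then $\delta(E_1)+\nu(j_1)=\delta(E_2)+\nu(j_2)$.
\item[(b)] If the reduction is potentially good, and either $\ell\nmid N$ or the reduction is potentially ordinary, then $\delta(E_1)=\delta(E_2)$.
\end{enumerate}
\end{theorem}

\subsection{Isogenous families of elliptic curves}\label{sec:families}
Let $\Delta(E,\omega)$ be the discriminant of an equation for $E$ with invariant differential $\omega$, so that $\Delta(E,c\omega)=c^{-12}\Delta(E,\omega)$. For an isogeny $\varphi:E_1\to E_2$ of degree $N$ with dual $\hat\varphi$, put
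\[
u(\varphi)=\frac{\Delta(E_1,\omega)}{\Delta(E_2,\hat\varphi^*\omega)}\in K^\times.
\]
This is independent of $\omega$ and equals $\Delta_1/\Delta_2$ up to a twelfth power. It is multiplicative under composition, and $u(\varphi)u(\hat\varphi)=N^{12}$. As a function on $X_0(N)$, $u$ is the modular unit $\Delta(\tau)/\Delta(N\tau)$. Its zeros and poles are the cusps whose denominator $c\mid N$ satisfies $c^2\ne N$.

For $N\in\cN$, the function $t=(\eta(\tau)/\eta(N\tau))^{24/(N-1)}$ identifies $X_0(N)$ with $\mathbb P^1$ over $\Q$; see \cite{Maier}. We have $u=t^{N-1}$, and passing to the dual replaces $t$ by $N^{12/(N-1)}/t$. For prime $N$ this is the parameter of Theorem~\ref{thm:old}.

\begin{lemma}\label{lem:u}
Let $\varphi:E_1\to E_2$ be an $N$-isogeny over $K$, and let $u=u(\varphi)$.
\begin{enumerate}
\item[(a)] If $\nup(j_1)\ge0$, then $0\le\nup(u)\le12\nup(N)$.
\item[(b)] If $\nup(j_1)<0$, let $a$ be the order of $\ker\varphi\cap\mu_N$ in the Tate uniformization at $\fp$. Then
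\[
\nup(j_2)=\frac{a^2}{N}\nup(j_1),\qquad \nup(u)=12\nup(N/a)+\nup(j_2)-\nup(j_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take N\'eron differentials $\omega_i$ over an extension of $K_\fp$ where the reduction is good. Then $\hat\varphi^*\omega_1=\alpha\omega_2$ and $\varphi^*\omega_2=\alpha'\omega_1$, with $\alpha,\alpha'$ integral and $\alpha\alpha'=N$. We have $\nup(u)=12\nup(\alpha)$.

(b) Over an extension of $K_\fp$ we may write $E_i=\mathbb G_m/q_i^{\Z}$ with $q_2^{N/a}=q_1^a$, so that $\varphi$ and $\hat\varphi$ are induced by $z\mapsto z^a$ and $z\mapsto z^{N/a}$. Now use $\nup(\Delta(E_i,dz/z))=\nup(q_i)=-\nup(j_i)$.
\end{proof}

Thus (i) says that $a^2=N$ at every prime of potentially multiplicative reduction. If $N$ is not a square, it says that $j_1$ is integral.

\section{Minimal discriminants of quadratic twists at primes above $2$}\label{sec:two}

In this section $F$ is a finite extension of $\Q_2$, with uniformizer $\pi$ and $e=\nu(2)$. Local data of quadratic twists over $\Q_2$ are tabulated in \cite{BRSTTW}, and twists of curves with good supersingular reduction are studied in \cite{Wang}. We need a description valid for every $F$ and every curve.

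For $0\le k\le e$, let $G_k\subset F^\times/(F^\times)^2$ be the group of classes of units $d\equiv1\pmod{\pi^{2e-2k}}$. So $G_e$ consists of all unit classes. For $1\le k\le e$,
\begin{equation}\label{eq:defect}
G_k\setminus G_{k-1}\text{ is the set of classes of elements $d$ with }\nu(d-1)=2e-2k+1.
\end{equation}
Indeed, the residue field is perfect, so for $i<e$ a unit congruent to $1$ modulo $\pi^{2i}$ can be multiplied by a square to become $1$ modulo $\pi^{2i+1}$. On the other hand, $\nu(s^2-1)$ is even whenever it is less than $2e$. In particular $G_0\subsetneq G_1\subsetneq\dots\subsetneq G_e$.

The \emph{level} of a Weierstrass equation $W=[a_1,a_2,a_3,a_4,a_6]$ is the valuation of its discriminant. For integral $W$ put
\[
\mu(W)=\min\{\nu(a_1),\nu(a_3),e\}.
\]
To \emph{rescale} $W$ is to replace each $a_i$ by $\pi^ia_i$; this raises the level by $12$. If $d=1+4w$, the twist by $d$ has the equation (cf.\ \cite{Connell})
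\begin{equation}\label{eq:twist}
W^d=[\,a_1,\ da_2+wa_1^2,\ da_3,\ d^2a_4+2dwa_1a_3,\ d^3a_6+d^2wa_3^2\,],
\end{equation}
since this equation has invariants $db_2,d^2b_4,d^3b_6$. If $d$ is a unit, $W^d$ has the same level as $W$.

Let $E/F$ have discriminant $\Delta$, and let $n\equiv\nu(\Delta)\pmod6$. Define $S_n(E)$ to be the set of square classes $d$ for which $E^d$ has an integral equation of level $n$. Equivalently,
\[
S_n(E)=\{d\in T_n:\delta(E^d)\le n\},\qquad T_n=\{d:\nu(\Delta)+6\nu(d)\equiv n\ ({\rm mod}\ 12)\}.
\]
The set $T_n=T_{n+12}$ is a coset of $G_e$.

\begin{lemma}\label{lem:coset}
If $W$ is an integral equation of level $n$ for $E^{d_0}$, then $S_n(E)=d_0G_{\mu(W)}$.
\end{lemma}

\begin{proof}
We may take $d_0=1$. Write $\mu=\mu(W)$. If $d=1+4w$ is a unit with $\nu(w)\ge-2\mu$, then \eqref{eq:twist} is integral. Hence $G_\mu\subset S_n(E)\subset G_e$, and we may assume $\mu<e$.

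Let $d$ be a unit such that $E^d$ has an integral equation $W^*$ of level $n$. Put $g(x)=4x^3+b_2x^2+2b_4x+b_6$, and define $g^*$ from $W^*$ in the same way. The equations $W^*$ and $W^d$ are isomorphic and have the same level. Therefore
\[
g^*(x)=D^3g(x/D+r)
\]
for some $r\in F$ and some unit $D$ in the square class of $d$. The map $x\mapsto x/D+r$ comes from an isomorphism $W^*\to W$ over $\overline F$, so it preserves $x$-coordinates of points of order $3$. These are integral on both equations, being roots of $3x^4+b_2x^3+3b_4x^2+3b_6x+b_8$ and of its analogue for $W^*$. Hence $r$ is integral.

Since $g\equiv(a_1x+a_3)^2\pmod4$, comparing coefficients gives
\[
(a_1^*)^2\equiv Da_1^2,\qquad(a_3^*)^2\equiv D^3(a_1r+a_3)^2\pmod4.
\]
One of $a_1$ and $a_1r+a_3$ has valuation $\mu$. So $D$ is a square modulo $\pi^{2e-2\mu}$, and $d\in G_\mu$.
\end{proof}

Rescaling increases $\mu(W)$ unless $\mu(W)=e$. Therefore
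\begin{equation}\label{eq:grow}
\emptyset\ne S_n(E)\ne T_n\quad\Longrightarrow\quad S_n(E)\subsetneq S_{n+12}(E).
\end{equation}
If $\mu(W)=e$, we can complete the square. Hence $S_n(E)=T_n$ exactly when some twist of $E$ has an integral equation of level $n$ with $a_1=a_3=0$. Twisting such an equation by $\pi$ gives another one, of level $n+6$. Such equations have $16\mid c_4$. So there is an integer $M(E)\equiv\nu(\Delta)\pmod 6$ with
\begin{equation}\label{eq:M}
S_n(E)=T_n\iff n\ge M(E),\qquad\text{and}\qquad \nu(j(E))+M(E)\ge12e.
\end{equation}

\begin{lemma}\label{lem:small}
Let $E/F$ have potentially good reduction.
\begin{enumerate}
\item[(a)] Some quadratic twist of $E$ has $m\le12$.
\item[(b)] If $e=1$ and $m(E)\ge13$, then $E$ is potentially ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace $E$ by a twist for which $\delta$ is least. We may assume $m(E)\ge13$, so that $E$ has a minimal equation $W$ satisfying \eqref{eq:Instar}. Put $\mu=\mu(W)$. If $\nu(w)=1-2\mu$, then $d=1+4w\equiv1\pmod\pi$.

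Case 1: $\nu(a_3)=\mu$. For any such $w$, the equation $W^d$ has type II by \eqref{eq:tate}.

Case 2: $\nu(a_1)=\mu$ and $\nu(a_3)=\mu+s$ with $1\le s\le\infty$. Take $w=-a_2/a_1^2$. The coefficients $a_i'$ of $W^d$ satisfy
\[
\nu(a_2')=\nu((d-1)a_2)\ge2,\qquad\nu(a_4')\ge\min\{6,s+2\},\qquad\nu(a_6')\ge\min\{11,2s+1\},
\]
with equality in the last bound if $s\le2$. For $s=1$ the type is ${\rm I}_0^*$, and for $s=2$ it is ${\rm II}^*$. For $s\ge3$ the equation $W^d$ is not minimal, contrary to the choice of $E$.

Case 3: $\nu(a_1)>e$ and $\nu(a_3)>e$. Completing the square gives $y^2=x^3+Ax^2+Bx+C$ with $\nu(A)=1$, $\nu(B)\ge6$ and $C=a_6+a_3^2/4$. Either $\nu(C)=2$ or $\nu(C)\ge4$. In the first case the twist by $\pi$ has type ${\rm II}^*$. In the second, the twist by $\pi^{-1}$ has an integral equation of level $\delta(E)-6$, contrary to the choice of $E$.

(b) With $e=1$, \eqref{eq:Instar} gives $\beta:=\nu(b_2)\in\{2,3\}$, $\nu(b_4)\ge7$ and $\nu(b_6),\nu(b_8)\ge12$. Hence $c_4=b_2^2-24b_4$ has valuation $2\beta$. Also
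\[
\nu(\Delta)=\nu(-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6)\ge2\beta+12\ge6\beta.
\]
So the integral element $j(E)$ is a unit. The only supersingular $j$-invariant in characteristic $2$ is $0$.
\end{proof}

For the rest of the section, let $E_1,E_2$ be isogenous curves over $F$ with $\delta(E_1)\equiv\delta(E_2)\pmod{12}$. They define the same sets $T_n$. Write $S_n=S_n(E_1)$ and $S_n'=S_n(E_2)$. The next lemma handles a configuration that can occur only when the residue field is $\F_2$.

\begin{lemma}\label{lem:halves}
Suppose that $S_n$ is a coset of $G_k$ contained in $S_{n-12}\cup S'_{n-12}$, but in neither of these two sets. Then $S_n'=S_n$ and $\nu(j_1)+n=\nu(j_2)+n=12k$.
\end{lemma}

\begin{proof}
Any two cosets of groups in the chain $(G_i)$ are nested or disjoint. So each of $S_{n-12}$ and $S'_{n-12}$ covers at most half of $S_n$, and hence exactly half. Thus $k\ge1$, and they are distinct cosets of $G_{k-1}$ in one coset of $G_k$. This last statement is symmetric in $E_1$ and $E_2$.

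Let $W$ be an integral equation of level $n-12$ for a twist $E_1^{d_0}$. Then $\mu(W)=k-1<e$. We claim that $\nu(a_1)=k-1$. Otherwise $\nu(a_3)=k-1<\nu(a_1)$. By \eqref{eq:defect} there is $d=1+4w$ with $\nu(w)=1-2k$ and $d_0d\in S'_{n-12}$. The first four coefficients of $W^d$ are integral, and the last has valuation $-1$. Rescaling gives an equation of level $n$ and type ${\rm II}^*$. Then
\[
n-8=f(E_1^{d_0d})=f(E_2^{d_0d})\le\delta(E_2^{d_0d})\le n-12,
\]
which is absurd. This proves the claim, and by symmetry it also holds for twists of $E_2$.

Rescaling an equation with $\nu(a_1)=\mu=k-1$ gives $\mu=k$. So $S_n'$ is the coset of $G_k$ containing $S'_{n-12}$, which is $S_n$. Finally, an equation with $\nu(a_1)=k-1<e$ has $\nu(b_2)=2(k-1)$ and $\nu(24b_4)\ge3e+k-1>4(k-1)$. Hence $\nu(c_4)=4(k-1)$, and $\nu(j_i)+n-12=12(k-1)$.
\end{proof}

\begin{theorem}\label{thm:2adic}
Let $E_1,E_2$ be isogenous elliptic curves over $F$ with potentially good reduction and $\delta(E_1)\equiv\delta(E_2)\pmod{12}$. Then $\delta(E_1^d)=\delta(E_2^d)$ for some $d\in F^\times$.
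\end{theorem}

\begin{proof}
Suppose not. Then for every $n$,
\begin{equation}\label{eq:cover}
S_n\cap S_n'\subset S_{n-12}\cup S'_{n-12}.
\end{equation}
Put $M=M(E_1)$ and $M'=M(E_2)$. By symmetry we may assume $M\ge M'$.

Case 1: $M-M'\in\{0,6\}$. For $n=M$ we have $S_n=S_n'=T_n$, while $S_{n-12}$ and $S'_{n-12}$ are proper subsets of $T_n$. By \eqref{eq:cover} and Lemma~\ref{lem:halves},
\[
\nu(j_1)+M=\nu(j_2)+M=12e.
\]
Now \eqref{eq:M} for $E_2$ forces $M'=M$. But then the same argument applies to $n=M+6$ and gives $\nu(j_1)+M+6=12e$, a contradiction.

Case 2: $M-M'\ge12$. We show by descending induction that $S_n\subset S'_{n-12}$ for all $n$. This holds for $n\ge M$, since then $S'_{n-12}=T_n$. Let $n<M$, with $S_n\ne\emptyset$ and $S_{n+12}\subset S_n'$. By \eqref{eq:grow},
\[
S_{n-12}\subsetneq S_n\subsetneq S_{n+12}\subset S_n'.
\]
So \eqref{eq:cover} gives $S_n\subset S_{n-12}\cup S'_{n-12}$. If $S_n\not\subset S'_{n-12}$, then Lemma~\ref{lem:halves} gives $S_n=S_n'$, contradicting the display. This completes the induction.

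It follows that $\delta(E_2^d)\le\delta(E_1^d)-12$ for every $d$. By \eqref{eq:ogg}, every twist of $E_1$ has $m\ge13$. This contradicts Lemma~\ref{lem:small}(a).
\end{proof}

\section{General classification of isogenous discriminant ideal twins}\label{sec:general}

We write $\delta_\fp(E)$ for the value of $\delta$ over $K_\fp$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discriminant ideal twins clearly satisfy (ii), and they satisfy (i) by Theorem~\ref{thm:DD}(a). Both conditions are invariant under twisting. This proves necessity in (a) and (b).

Now assume (i) and (ii). We claim that $\delta_\fp(E_1^d)=\delta_\fp(E_2^d)$ for all $d$, unless
\begin{equation}\label{eq:bad}
N\text{ is even},\qquad\nup(2)\ge2,\qquad\text{and}\qquad\nup(j_1)>0.
\end{equation}
If $\nup(j_1)<0$, this follows from (i) and Theorem~\ref{thm:DD}(a). Suppose that $\nup(j_1)\ge0$ and that the two valuations differ. By (ii) they differ by at least $12$. As in \cite[Lemma 3.3]{BBDHR}, we apply \eqref{eq:ogg}: one of the curves has $m\ge13$, so $\fp\mid2$. By Theorem~\ref{thm:DD}(b), $N$ is even and the reduction is potentially supersingular, so $\nup(j_1)>0$. By Lemma~\ref{lem:small}(b), $\nup(2)\ge2$. This proves the claim, and (b) follows.

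For each of the finitely many primes satisfying \eqref{eq:bad}, Theorem~\ref{thm:2adic} provides a class in $K_\fp^\times/(K_\fp^\times)^2$ for which the two valuations agree. By weak approximation some $d\in K^\times$ lies in all these classes. This proves (a).

In (c), necessity holds because a change of variables multiplies the discriminant by a twelfth power. Conversely, take $\fp$-minimal equations over $\OK$ with discriminants $D_1,D_2$. Then $D_1/D_2=c^{12}$ with $c\in K$ and $\nup(c)=0$. Write $c=\gamma_2/\gamma_1$ with $\gamma_1,\gamma_2\in\OK\setminus\fp$. In the equation of $E_i$, multiply each $a_r$ by $\gamma_i^r$. The new equations are defined over $\OK$, are $\fp$-minimal, and have discriminants $\gamma_1^{12}D_1=\gamma_2^{12}D_2$.
\end{proof}

\begin{remark}\label{rem:twists}
The admissible $d$ in Theorem~\ref{thm:main}(a) are determined by their square classes at the primes satisfying \eqref{eq:bad}, and Lemma~\ref{lem:coset} makes them explicit. Over $F=K_\fp$, choose $d_0$ minimizing $\delta(E^{d_0})$ in its coset of $G_e$, and let $a_1,a_3$ come from a minimal equation of $E^{d_0}$. For a unit $d$, let $k$ be least with $d\in G_k$. Applying the lemma to the successive rescalings of this equation gives
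\[
\delta(E^{d_0d})=\delta(E^{d_0})+12\max\left\{0,\ k-\nu(a_1),\ \left\lceil\frac{k-\nu(a_3)}3\right\rceil\right\}.
\]
The admissible classes are those at which these expressions for $E_1$ and $E_2$ agree.
\end{remark}

When $N$ is a prime or the square of a prime, the criterion takes the shape of Theorem~\ref{thm:old}, whatever the genus of $X_0(N)$.

\begin{corollary}\label{cor:t}
In Theorem~\ref{thm:main}, let $N=p$ or $p^2$ for any prime $p$, and let $u$ be the invariant of the isogeny. Then {\rm(i)} and {\rm(ii)} hold if and only if, for every $\fp$,
\[
\nup(u)=12k\quad\text{for an integer $k$ with }0\le k\le\nup(N).
\]
For $N\in\cN$ this reads $\nup(t)=12k/(N-1)$, and discriminant ideal twins are discriminant twins if and only if $t^{N-1}\in(K^\times)^{12}$.
\end{corollary}

\begin{proof}
Condition (ii) says that $12\mid\nup(u)$. By Lemma~\ref{lem:u}, the bounds $0\le\nup(u)\le12\nup(N)$ hold if $\nup(j_1)\ge0$, and also if $\nup(j_1)<0$ and $a^2=N$. The only other possibilities are $a=N$, which gives $\nup(u)<0$, and $a=1$, which gives $\nup(u)>12\nup(N)$. So the bounds are equivalent to (i).
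\end{proof}

\begin{remark}
In \cite[Theorem 1.3]{BBDHR} the last condition is stated as $t\in\OK^{12/(p-1)}$. This is too strong by a root of unity: for $p=3$ and $t=-1$, the curves 676.b1 and 676.b2 listed there have equal minimal discriminants. The form above agrees with the one in \cite{DHINRW} for $N=9$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(a)]
Let $S$ be the set of primes dividing $N$. By Lemma~\ref{lem:u}, $u$ is an $S$-unit at every point of $X_0(N)(K)$ arising from twins. So $u+u^{-1}$ is $S$-integral there. Siegel's theorem \cite[Chapter 7]{SerreMW} says that a nonconstant function on a curve is $S$-integral at only finitely many $K$-points, unless the genus is $0$ and the function has at most two poles. Our function has a pole for each divisor $c$ of $N$ with $c^2\ne N$. So if $\cJ_N(K)$ is infinite, then $N$ is a prime or the square of a prime and $X_0(N)$ has genus $0$. This means $N\in\cN$. Corollary~\ref{cor:t} then leaves finitely many possibilities for the ideal $t\OK$, so $\OK^\times$ is infinite.

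Conversely, let $N\in\cN$ and take $t=\varepsilon^{12}$ with $\varepsilon\in\OK^\times$. With finitely many exceptions, this point of $X_0(N)$ comes from an $N$-isogeny over $K$ between curves without complex multiplication (CM). Such curves are not isomorphic. By Corollary~\ref{cor:t} and Theorem~\ref{thm:main}, some twist of the pair consists of discriminant twins. Since $t\mapsto j_1$ has finite fibers, infinitely many units give infinitely many pairs.
\end{proof}

\section{Discriminant ideal twins of large degree}\label{sec:large}

We now bound the primes that can divide $N$. Let $\chi$ be the mod $p$ cyclotomic character. We use the following form of Momose's classification of isogeny characters \cite{Momose}; see also \cite{David}.

\begin{theorem}[Larson--Vaintrob {\cite[Theorem 1]{LV}}]\label{thm:LV}
Let $p$ be a prime outside a finite set depending only on $K$. Let $\lambda$ be the character of a $K$-rational subgroup of order $p$ of an elliptic curve over $K$. Then one of the following holds.
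\begin{enumerate}
\item[(a)] There are a CM elliptic curve $A/K$, whose CM field lies in $K$, and a character $\psi$ occurring in $A[p]\otimes\overline\F_p$ such that $\lambda^{12}=\psi^{12}$.
\item[(b)] $\lambda^{12}=\chi^6$.
\end{enumerate}
\end{theorem}

In \cite{LV}, case (b) is excluded under the generalized Riemann hypothesis. For twins it can be excluded locally.

\begin{lemma}\label{lem:type2}
Let $\varphi:E_1\to E_2$ be an $N$-isogeny between discriminant ideal twins. Let $p\ge11$ be a prime dividing $N$ that is unramified in $K$, and let $\lambda$ be the character of the subgroup of order $p$ in $\ker\varphi$. Then $\lambda^{12}\ne\chi^6$.
\end{lemma}

\begin{proof}
Fix $\fp\mid p$, so $\nup(p)=1$. Suppose first that $E_1$ is potentially supersingular at $\fp$. All curves $E$ isogenous to $E_1$ have good reduction over some extension $F/K_\fp$ of ramification index at most $6$. The nonzero points of $E[p]$ lie in the formal group, and their parameters have positive valuations with sum $1$. On a $K$-rational subgroup of order $p$, the $p-1$ valuations are equal and the product of the parameters lies in $F$. So each is at least $1/(6(p-1))$. If $E$ had two such subgroups, this bound would hold on all of $E[p]$, giving $p+1\le6$.

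It follows that $p^2\nmid N$, so $\nup(N)=1$. Both $\varphi$ and $\hat\varphi$ have inseparable reduction. In the proof of Lemma~\ref{lem:u}(a) we therefore have $0<\nup(\alpha)<1$. Then $0<\nup(u)<12$, contradicting (ii).

Hence $E_1$ is potentially ordinary or potentially multiplicative at $\fp$. It becomes semistable over an extension of ramification index dividing $12$, where inertia acts on $E_1[p]$ through the characters $1$ and $\chi$ \cite[\S\S1.11--1.12]{Serre72}. So on the inertia group at $\fp$, $\lambda^{12}$ is $1$ or $\chi^{12}$. Neither equals $\chi^6$, since $\chi$ has order $p-1>6$ there.
\end{proof}

In the next two results $K\subset\C$ is imaginary quadratic, and implied constants depend only on $K$. We follow the strategy of Bilu and Parent \cite{BP}, comparing a Runge-type upper bound for the height with a lower bound from transcendence theory. The lower bound comes from gluing $E_1$ to the curve $A$ along torsion, a device used by Masser and W\"ustholz \cite{MW}.

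For $E/K$, write $E(\C)=\C/\Lambda$, fix a shortest nonzero $w_E\in\Lambda$, and put $y(E)=\area(\Lambda)/|w_E|^2\ge\sqrt3/2$. Let $h$ be the stable Faltings height and $\fd(E)$ the denominator ideal of $j(E)$. By \cite[Proposition 1.1]{SilH},
\[
12h(E)=\tfrac12\log\Nm\fd(E)+2\pi y(E)-6\log y(E)+O(1).
\]
Hence
\begin{equation}\label{eq:height}
\pi y(E)-O(1)\le12h(E)-\tfrac12\log\Nm\fd(E)\le2\pi y(E)+O(1).
\end{equation}
An isogeny of abelian varieties of degree $n$ changes $h$ by at most $\frac12\log n$ \cite{Faltings}. For a $p$-isogeny $E\to E'$ with kernel $C$,
\begin{equation}\label{eq:y}
\begin{cases}
y(E')=p\,y(E)&\text{if }w_E/p\in C,\\
y(E')=y(E)/p\ \text{ or }\ y(E)y(E')\le p&\text{otherwise.}
\end{cases}
\end{equation}
To see this, write $E'(\C)=\C/\Lambda'$ with $[\Lambda':\Lambda]=p$. In the first case $w_E/p$ is a shortest vector of $\Lambda'$. In the second, $w_E$ is primitive in $\Lambda'$. Then either $w_{E'}=\pm w_E$, or the two vectors are independent and $|w_Ew_{E'}|\ge\area(\Lambda')$.

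\begin{lemma}\label{lem:runge}
Let $\varphi:E_1\to E_2$ be an $N$-isogeny between discriminant ideal twins over the imaginary quadratic field $K$. Let $p\mid N$ be a sufficiently large prime, and let $C_r$ denote the subgroup of order $r$ in $\ker\varphi$. Then $j_1$ is integral, $w_{E_1}/p\notin C_p$, and $y(E_1)\ll\sqrt p$.
\end{lemma}

\begin{proof}
Suppose $j_1$ is not integral. By (i) and Lemma~\ref{lem:u}, $N=R^2$ and $\ker\varphi\cap\mu_N=C_R$ at every prime dividing $\fd(E_1)$. Put $E=E_1/C_R$ and $\fd=\fd(E_1)^{R/p}$. The curve $E$ has $p$-isogenies, with distinct kernels, to $E_1/C_{R/p}$ and $E_1/C_{Rp}$. By Lemma~\ref{lem:u}, both targets have denominator $\fd$, while $\fd(E)=\fd^p$.

Let $\fq\mid\fd$. Neither kernel is the subgroup $\mu_p$ at $\fq$, since dividing by $\mu_p$ enlarges the denominator. So the decomposition group at $\fq$ preserves three lines in $E[p]$, and acts by scalars. Its characters on $\mu_p$ and $E[p]/\mu_p$ have ratio $\chi$. Thus $K_\fq$ contains the $p$th roots of unity, and $\Nm\fd\ge\Nm\fq\ge p$.

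One of the two kernels does not contain $w_E/p$. By \eqref{eq:y}, the corresponding target $E'$ has $y(E')\le y(E)/p+2p$. Since $h(E)\le h(E')+\frac12\log p$, \eqref{eq:height} gives
\[
\tfrac{p-1}2\log\Nm\fd\le4\pi p+O(\log p).
\]
This contradicts $\Nm\fd\ge p$ for large $p$. So $j_1$ is integral.

Now put $y=y(E_1)$ and $y'=y(E_1/C_p)$. By \eqref{eq:height}, $y\le2y'+O(\log p)$ and $y'\le2y+O(\log p)$. For large $p$ this excludes $y'=p^{\pm1}y$. By \eqref{eq:y}, $w_{E_1}/p\notin C_p$ and $yy'\le p$. Hence $y\ll\sqrt p$.
\end{proof}

We need the period theorem of Gaudron and R\'emond \cite[Th\'eor\`eme 1.3]{GR} in the following case. Let $(B,\mathcal L)$ be a polarized abelian surface over a number field $K'\subset\C$ of degree $D$. Let $w$ be a period of $B$ that is tangent to no proper abelian subvariety, and let $\|w\|$ be its norm for the Riemann form of $\mathcal L$. Then
\begin{equation}\label{eq:GR}
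(\deg_{\mathcal L}B)^{1/2}\le195\cdot2^{13}\,D\|w\|^2\max\{1,\ h(B),\ \log(D\|w\|^2)\}.
\end{equation}

\begin{proposition}\label{prop:primes}
Let $K$ be as in Theorem~\ref{thm:finite}(b). Only finitely many primes divide the degree of a cyclic isogeny between discriminant ideal twins over $K$ without CM.
\end{proposition}

\begin{proof}
Let $p$ be a large prime dividing the degree of such an isogeny $E_1\to E_2$, and let $\lambda$ be the character of the subgroup $C_p$ of order $p$ in its kernel. By Lemma~\ref{lem:type2}, case (a) of Theorem~\ref{thm:LV} holds. Then $K$ contains $j(A)$ and the CM field of $A$, and so contains the Hilbert class field of the latter. By hypothesis $K$ is imaginary quadratic. Replacing $A$ by a $K$-isogenous curve, we may assume that it has CM by $\OK$. Then $h(A)$ and $y(A)$ are $O(1)$.

Let $K'$ be the field cut out by $\lambda/\psi$, so $[K':\Q]\le24$. Galois acts on $A[p]$ through $(\OK/p\OK)^\times$, which has order prime to $p$. So $A[p]$ is semisimple over $K'$, and is isomorphic there to $\lambda\oplus\chi\lambda^{-1}$. We obtain Galois equivariant surjections over $K'$,
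\[
\rho:E_1[p]\to\F_p(\chi\lambda^{-1}),\qquad\rho':A[p]\to\F_p(\chi\lambda^{-1}),
\]
with $\ker\rho=C_p$. By Lemma~\ref{lem:runge}, $\rho(w_{E_1}/p)\ne0$. Some member $z$ of a reduced basis of the period lattice of $A$ has $\rho'(z/p)\ne0$. Scale $\rho'$ so that these two values agree.

Let $\Gamma=\{(P,Q):\rho(P)=\rho'(Q)\}$, a $K'$-rational subgroup of order $p^3$, and put $B=(E_1\times A)/\Gamma$. Multiplication by $p$ on $E_1\times A$ factors through an isogeny $g:B\to E_1\times A$ of degree $p$. Identify tangent spaces by $g$. Then $w=(w_{E_1},z)$ is a period of $B$. The curves $E_1$ and $A$ are not isogenous over $\C$, so the only elliptic curves in $B$ through the origin are tangent to the two coordinate axes. Thus \eqref{eq:GR} applies to $w$.

Put $y=y(E_1)$ and $n=\lceil y\rceil$. Let $\mathcal L=g^*(\mathcal L_{E_1}^{\,n}\boxtimes\mathcal L_A)$, where $\mathcal L_{E_1}$ and $\mathcal L_A$ are the principal polarizations. Then
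\[
\deg_{\mathcal L}B=2np,\qquad\|w\|^2=n/y+O(1)=O(1).
\]
Since $j_1$ is integral, \eqref{eq:height} gives $h(B)\le h(E_1)+h(A)+\frac32\log p\ll y+\log p$. Now \eqref{eq:GR} yields $\sqrt{yp}\ll y+\log p$, so $p\ll y+(\log p)^2$. By Lemma~\ref{lem:runge}, $y\ll\sqrt p$. Hence $p$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(b) and (c)]
The field $K$ contains finitely many CM $j$-invariants, so we may ignore CM curves. For each of the finitely many primes $p$ in Proposition~\ref{prop:primes}, choose $k_p$ such that $X_0(p^{k_p})$ has genus at least $2$. If $p^{k_p}\mid N$, then $j_1$ and $j_2$ both come from $X_0(p^{k_p})(K)$, which is finite by Faltings' theorem \cite{Faltings}. Only finitely many other $N$ remain, and (a) applies to each. This proves (b). The unit group is finite exactly for $\Q$ and imaginary quadratic fields, so (c) follows from (a) and (b).
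\end{proof}

\section{Explicit results over $\Q$}\label{sec:Q}

The eleven pairs of prime degree over $\Q$ are determined in \cite[Proposition 6.1]{BBDHR}. The pairs of degrees $9$ and $25$ are determined in \cite{DHINRW}, which also records three pairs of degree $4$ found in databases. We show that nothing else occurs.

\begin{proposition}
The set $\cJ(\Q)$ has $18$ elements. They come from the points $t=\pm1$ of $X_0(N)$ for $N\in\cN$, the point $t=16$ of $X_0(4)$, and the $37$-isogeny class {\rm 1225.b}. Every quadratic twist of each of these pairs consists of discriminant ideal twins.
\end{proposition}

\begin{proof}
The last assertion follows from Theorem~\ref{thm:main}(b). By \cite[Proposition 6.1]{BBDHR} we may assume that $N$ is composite. By the work of Mazur and Kenku \cite{Mazur,Kenku},
\[
N\in\{4,6,8,9,10,12,14,15,16,18,21,25,27\}.
\]

Case 1: $N=4,9,25$. Corollary~\ref{cor:t} allows $t\in\{\pm1,\pm16,\pm256\}$, $\{\pm1,\pm27\}$ and $\{\pm1,\pm5\}$, respectively. The point $t=-16$ of $X_0(4)$ is a cusp. Up to duality, the stated values remain. The two curves are never $\Q$-isomorphic, since their endomorphism rings over $\Q$ are $\Z$.

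Case 2: $N=8,10,16$. The curve $X_0(N)$ has genus $0$ and good reduction at $3$. It has four rational cusps, none of denominator $\sqrt N$. They remain distinct modulo $3$, so they exhaust $X_0(N)(\F_3)$. Every rational point therefore reduces to one of them, and (i) fails at $3$.

Case 3: $N=6,12,18$. Here $j_1$ must be integral. For a suitable coordinate $s$ on $X_0(6)$, the duals of the $2$- and $3$-isogenies from $E_1$ have parameters \cite{Maier}
\[
t_2=\frac{s(s+8)^3}{s+9},\qquad t_3=\frac{s(s+9)^2}{s+8}.
\]
By Lemma~\ref{lem:u}(a), $t_2$ is an integer dividing $2^{12}$. Hence $s\in\Z$ and $s+9$ divides $9$. Checking the six values leaves $s=-6$ and $s=-12$, where $(t_2,t_3)=(-16,-27)$ and $(-256,27)$. For $N=6,18$ we get $\nu_2(u)\in\{4,8\}$, and for $N=12$ we get $\nu_3(u)=6$. So (ii) fails.

Case 4: $N=14,15,21,27$. The rational points are listed in \cite[Table 4]{LR}. For $N=15,21$ the $j$-invariants are not integral, so (i) fails. For $N=14$ the pairs are twists of pairs of conductor $49$ with discriminant valuations $3$ and $9$ at $7$. For $N=27$ they are twists of a pair of conductor $27$ with discriminants $-3^5$ and $-3^{11}$. In both cases (ii) fails.
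\end{proof}

\end{document}
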